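\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{convention}{Convention}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sG}{\mathscr G}
\newcommand{\sM}{\mathscr M}
\newcommand{\sW}{\mathscr W}
\newcommand{\ez}{\varepsilon}
\newcommand{\tO}{\widetilde\Omega}

\begin{document}

\title[A sharp reflection theorem]{A sharp Ahlfors reflection theorem for quasiconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
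We extend the reflection theorem of Koskela, Pankka and Zhang to the endpoint $p=1$, with the optimal constant: the infimum of the distortions of $1$-reflections from a bounded Jordan domain equals its quasiconvexity constant. The proof rests on a Kirszbraun theorem for homeomorphisms between Jordan domains.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma\subset\widehat\C$ be a Jordan curve with complementary domains $\Omega$ and $\tO$. A \emph{reflection} over $\Gamma$ is a homeomorphism of $\widehat\C$ which fixes each point of $\Gamma$ and interchanges the two domains. Ahlfors \cite{A} proved that bilipschitz reflections, and likewise quasiconformal ones, exist if and only if $\Gamma$ is a quasicircle.

Koskela, Pankka and Zhang \cite{KPZ} placed this theorem in a scale. They call a reflection $f$ a \emph{$p$-reflection from $\tO$ to $\Omega$} if $f|_{\tO}$ is in $W^{1,1}$ and, for some $K\ge1$,
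\[
|Df|^p\le K|J_f|\quad\text{almost everywhere in }\tO,
\]
the sphere being given its chordal metric. For $1<p<2$ they proved that such a map exists if and only if $\tO$ is \emph{$(2-p)$-subhyperbolic}. This means that any $z_1,z_2\in\tO$ are joined by a path $\gamma\subset\tO$ with
\begin{equation}\label{eq:sub}
\int_\gamma\dist(z,\Gamma)^{1-p}\,ds\le C|z_1-z_2|^{2-p}.
\end{equation}
At $p=1$ condition \eqref{eq:sub} is quasiconvexity, the weakest condition of the scale. This case is left open at the end of the introduction of \cite{KPZ}. The construction there loses in the exponent, and recovers the loss from a self-improvement of \eqref{eq:sub} which is available for $p>1$.

We settle the endpoint and determine the best constant. Write $d_A(x,y)$ for the infimum of the lengths of paths from $x$ to $y$ in a set $A$. In our first theorem, lengths and derivatives are Euclidean.

\begin{thm}\label{thm:sharp}
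Let $\Gamma\subset\C$ be a Jordan curve whose bounded complementary domain $\tO$ is quasiconvex, and let
\[
L=\sup\Big\{\frac{d_{\tO}(x,y)}{|x-y|}: x,y\in\tO,\ x\ne y\Big\}.
\]
For every $K>L$ there is a $1$-reflection $f$ from $\tO$ to $\Omega$, which is an involution, is locally bilipschitz off $\Gamma$, and satisfies
\begin{align}
|Df|&\le K|J_f|&&\text{almost everywhere in }\tO,\label{eq:one}\\
|f(x)-f(y)|&\le K|x-y|&&\text{for all }x,y\in\Omega\cap\C.\label{eq:lip}
\end{align}
If $1\le K<L$, no $1$-reflection satisfies \eqref{eq:one} and no reflection satisfies \eqref{eq:lip}. For some polygons this remains true when $K=L$.
\end{thm}

The characterization in \cite{KPZ} therefore holds on the whole scale. An \emph{$\infty$-reflection from $\Omega$ to $\tO$} is a reflection which is Lipschitz on $\Omega$ in the chordal metric.

\begin{thm}\label{thm:range}
Let $1\le p<2$, let $q=p/(p-1)\in(2,\infty]$, and let $\Gamma\subset\widehat\C$ be any Jordan curve. These statements are equivalent:
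\begin{enumerate}
\item there is a $p$-reflection from $\tO$ to $\Omega$;
\item $\tO$ satisfies \eqref{eq:sub};
\item there is a $q$-reflection from $\Omega$ to $\tO$.
\end{enumerate}
\end{thm}

Only the case $p=1$ is new, and the others are quoted from \cite{KPZ}. Both theorems come from a version of Kirszbraun's theorem for homeomorphisms, in which no regularity of the boundaries is assumed.

\begin{thm}\label{thm:ext}
Let $X\subset\widehat\C$ be a Jordan domain with $\partial X\subset\C$, let $Y\subset\C$ be a bounded Jordan domain, and let $\varphi\colon\partial X\to\partial Y$ be a homeomorphism such that
\[
d_{\overline Y}(\varphi(a),\varphi(b))\le L|a-b|\quad\text{for all }a,b\in\partial X.
\]
Then, for every $K>L$, the map $\varphi$ extends to a homeomorphism $g\colon\overline X\to\overline Y$ which is locally bilipschitz in $X$ and satisfies
\[
d_{\overline Y}(g(a),g(b))\le K|a-b|\quad\text{for all }a,b\in\overline X\cap\C.
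\]
\end{thm}

\subsection*{Comparison to earlier extension theorems}
If injectivity is dropped, an $L$-Lipschitz extension exists by theorems of Bishop \cite{B} and of Lang and Schroeder \cite{LS}. Thus the content of Theorem \ref{thm:ext} is that injectivity costs arbitrarily little. For the disk or the square, homeomorphic extensions of bilipschitz data were constructed by Tukia \cite{T} and by Daneri and Pratelli \cite{DP}. Kovalev \cite{K} treated Lipschitz data, and his extension multiplies the Lipschitz constant by a large absolute factor. For Sobolev extensions from the disk, where the inner distance of the target is also decisive, see \cite{KLZZ} and its references.

\subsection*{Idea of the proof}
We start from the non-injective extension and untangle it on a fine graph without making any edge much longer. For finite graphs this can be done with the spring embeddings of Tutte \cite{Tu} and Colin de Verdi\`ere \cite{CdV}. The main difficulty is that, as the graph grows towards $\partial X$, these embeddings may press whole regions onto $\partial Y$. We show that each fixed finite part of the graph can be redrawn, at a small cost, in one of finitely many ways. This yields an embedded limit. Local bilipschitz regularity is obtained at the end from maximal surfaces in $\R^{2,2}$.

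\subsection*{Application: the Lipschitz Schoenflies theorem}
Theorem \ref{thm:ext} gives the best factor in Kovalev's theorem for extensions to the disk.

\begin{cor}\label{cor:pi}
For every $c>\pi/2$, each $L$-Lipschitz embedding $\partial\D\to\C$ extends to a $cL$-Lipschitz embedding $\overline\D\to\C$. This is false for every $c<\pi/2$.
\end{cor}

We end with a comment on the normalization in Theorem \ref{thm:sharp}. In the chordal metric the quasiconvexity constant alone cannot bound the distortion, as the exterior of a tiny disk shows. For curves through $\infty$ we prove Theorem \ref{thm:range}, but we do not determine the best Euclidean constant.

\section*{Notation and terminology}

Euclidean length is denoted by $\ell$. Near $\infty$, the term locally bilipschitz refers to the chordal metric. From now on a \emph{disk} is the closure of a Jordan domain, and smooth means $C^\infty$.

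Graphs are simple and locally finite. A \emph{placement} of a graph in a metric space $(M,d)$ is any map $v$ from its vertices to $M$. Given weights $c_e>0$ on the edges, the \emph{energy} of $v$ is $\sum_{e=xy}c_e\,d(v(x),v(y))^2$. We call $v$ \emph{harmonic at $x$} if $v(x)$ minimizes $z\mapsto\sum_{y}c_{xy}\,d(z,v(y))^2$, the sum being over the neighbors of $x$.

A smooth conformal metric $h$ on a planar disk is \emph{$\delta$-admissible} if its curvature is negative and $|dz|\le h\le(1+\delta)|dz|$.

\section{Preliminaries}

\subsection{Inner metrics}
Let $D_n$ be uniformly bounded simply connected domains containing a fixed ball centered at $z_0$. A subsequence converges in the sense of Carath\'eodory to a simply connected domain $D\ni z_0$. That is, each compact subset of $D$ lies in $D_n$ for large $n$, and each point of $\partial D$ is a limit of points of $\partial D_n$. We write $D_n\to D$. The Riemann maps normalized at $z_0$ then converge locally uniformly \cite[Theorem 1.8]{P}.

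\begin{lem}\label{lem:kernel}
If $D_n\to D$, then $d_{D_n}(a,b)\to d_D(a,b)$ for all $a,b\in D$.
\end{lem}

\begin{proof}
Clearly $\limsup d_{D_n}(a,b)\le d_D(a,b)$. Along a subsequence, take paths $\sigma_n\subset D_n$ from $a$ to $b$ whose lengths tend to the lower limit and which converge uniformly to a path $\sigma$. We show that $\ell(\sigma)\ge d_D(a,b)$. We use Crofton's formula: the length of a path is the integral, over all lines $l$, of the number of times it meets $l$.

Exhaust $D$ by increasing polygonal disks $P_k$, and let $\gamma_k$ be the shortest path from $a$ to $b$ in $P_k$. Let $l$ avoid $a$, $b$ and all vertices of these polygons. If $\gamma_k$ meets a component of $l\cap P_k$, it crosses it exactly once, so this component separates $a$ from $b$ in $P_k$. Hence $\#(\gamma_k\cap l)$ decreases to the least number $N(l)$ of points in which a path from $a$ to $b$ in $D$ meets $l$. Thus $d_D(a,b)=\int N(l)\,dl$. It remains to see that $\sigma$ meets almost every $l$ at least $N(l)$ times.

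For large $k$, the path $\gamma_k$ crosses $N(l)$ distinct components $c_i$ of $l\cap D$, once each, since a repeated crossing could be removed. Changing $c_i$ within distance $o(1)$ of its ends gives a crosscut $c_i^n$ of $D_n$. It is crossed once by $\gamma_k$, so it separates $a$ from $b$ and contains a point $\sigma_n(t_i^n)$. We may assume that $t_i^n\to t_i$. Then $\sigma(t_i)\in\overline{c_i}$.

Suppose that $t_i=t_j$ with $i\ne j$. Then $z=\sigma(t_i)$ is a common end of $c_i$ and $c_j$. Joining $c_i$ to $c_j$ in $D$, we get a Jordan curve $J\subset D\cup\{z\}$ which agrees with $l$ near $z$. Using $\sigma_n$ between $t_i^n$ and $t_j^n$, we see that $J$ is a uniform limit of loops in $D_n$. As $D_n$ is simply connected, the inside of $J$ contains no point of $\partial D$. So $z$ is a strict local extremum point on $\partial D$ of the coordinate orthogonal to $l$. In each direction this happens for only countably many lines.
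\end{proof}

\begin{cor}\label{cor:closure}
If $Y$ is a bounded Jordan domain, then $d_Y=d_{\overline Y}$ on $Y\times Y$.
\end{cor}

\begin{proof}
The level curves of the exterior Riemann map bound domains $D_n\supset\overline Y$ with $D_n\to Y$, and $d_{D_n}\le d_{\overline Y}\le d_Y$.
\end{proof}

\subsection{CAT(0) spaces}
We use the following facts from \cite[Part II]{BH}. In a compact CAT(0) space, the distance to a closed convex set is a convex function, and the nearest point projection to such a set is $1$-Lipschitz. A path whose length is close to the distance between its ends stays uniformly close to the geodesic between them.

We also need three theorems. If $Y$ is a bounded Jordan domain and $d_{\overline Y}$ is finite, then $(\overline Y,d_{\overline Y})$ is CAT(0) \cite{B}. An $L$-Lipschitz map from a subset of $\C$ to a complete CAT(0) space has an $L$-Lipschitz extension to $\C$ \cite[Theorem A]{LS}. Finally, if two placements $u,v$ in a complete CAT(0) space are harmonic at $x$ for the same weights, then by \cite[Theorem 6.3]{S}
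\begin{equation}\label{eq:sturm}
d(u(x),v(x))\sum_yc_{xy}\le\sum_yc_{xy}\,d(u(y),v(y)).
\end{equation}

\begin{lem}\label{lem:harm}
Consider placements in a compact CAT(0) space.
\begin{enumerate}
\item Let $V_0$ be a nonempty set of vertices of a finite connected weighted graph. If $u$ and $v$ are harmonic off $V_0$, then $d(u,v)$ attains its maximum on $V_0$. For given values on $V_0$ there is exactly one such placement, and it is the only minimizer of the energy.
\item Let $a_e,\Lambda_e>0$. Suppose that $v(x)$ minimizes
\[
z\mapsto\sum_y\frac{a_{xy}}{\Lambda_{xy}^2-d(z,v(y))^2}
\]
on the set where all denominators are positive. Then $v$ is harmonic at $x$ for the weights $c_{xy}=a_{xy}\big(\Lambda_{xy}^2-d(v(x),v(y))^2\big)^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:sturm}, since minimizers exist and are harmonic. For (2), let $z_t$, $0\le t\le1$, be the geodesic from $v(x)$ to any point $z$. Then $d(z_t,v(y))^2\le(1-t)d(v(x),v(y))^2+t\,d(z,v(y))^2$. Insert this in the minimality of $v(x)$ and differentiate at $t=0$.
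\end{proof}

\subsection{Lipschitz maps}
\begin{lem}\label{lem:glue}
Let $A\subset\C$ be closed and let $U\subset A$ be open in $\C$. A continuous map from $A$ to a metric space which is locally $\Lambda$-Lipschitz in $U$ and $\Lambda$-Lipschitz on $A\setminus U$ is $\Lambda$-Lipschitz.
\end{lem}

\begin{proof}
Split the segment between two points of $A$ at its first and last points outside $U$, if there are any. These points lie in $A\setminus U$.
\end{proof}

Given $0<\ez<1$, fix a smooth nondecreasing function $m$ with $m=\ez$ on $[0,1]$, $m=1$ on some interval $[M,\infty)$, and $tm'(t)\le\ez$. The \emph{slowing map} with center $a$ and radius $r$ is
\begin{equation}\label{eq:slow}
S(z)=a+m(|z-a|/r)(z-a).
\end{equation}
It is a $(1+\ez)$-Lipschitz diffeomorphism of $\C$. It preserves the rays from $a$, scales $B(a,r)$ by the factor $\ez$, and is the identity outside $B(a,Mr)$.

\section{Construction of the extension: the idea}

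Let $X,Y,\varphi,L$ be as in Theorem \ref{thm:ext} and put $d=d_{\overline Y}$. If $z\in\overline Y$, $\zeta\in\partial Y$, and $z^*$ is a point of $\partial Y$ nearest to $z$, then
\[
d(z,\zeta)\le|z-z^*|+L|\varphi^{-1}(z^*)-\varphi^{-1}(\zeta)|.
\]
Hence $d$ is finite and induces the Euclidean topology, and $(\overline Y,d)$ is a compact CAT(0) space.

Fix $z_0\in Y$ and a square $Q_0=[-R,R]^2$, where $R$ is a large power of two. By \cite{LS} there is an $L$-Lipschitz map
\[
u_0\colon\C\to(\overline Y,d),\qquad u_0=\varphi\text{ on }\partial X,\qquad u_0=z_0\text{ off }\inte Q_0.
\]
Set $u_0(\infty)=z_0$ and $Q_\infty=\widehat\C\setminus\inte Q_0$. Let $\sW(X)$ consist of the maximal closed dyadic squares $Q\subset X\cap Q_0$ with $\diam Q\le\dist(Q,\partial X)$. These Whitney squares, together with $Q_\infty$ if $\infty\in X$, tile $X$. Most of our work goes into the following statement.

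\begin{prop}\label{prop:graph}
Let $\sG\subset X\cap Q_0$ be a graph with straight edges which contains the boundary of each Whitney square and has finitely many edges in each of them. For every $0<\ez<1$ there is a homeomorphism $g\colon\overline X\to\overline Y$ extending $\varphi$ such that, for each edge $e$,
\[
\ell(g(e))\le\ell(u_0|_e)+\ez\,\ell(e).
\]
\end{prop}

\emph{Step 1:} We untangle finite graphs in smooth disks.

\emph{Step 2:} We replace $u_0$ by a harmonic placement $u$, and approximate $u$ by embeddings on finite parts of the graph.

\emph{Step 3:} We reduce these embeddings to finitely many models and assemble the models. This proves Proposition \ref{prop:graph}.

\emph{Step 4:} We iterate the proposition inside the Whitney squares and obtain a Lipschitz homeomorphism.

In Section \ref{sec:end} we make this homeomorphism locally bilipschitz.

\begin{convention}
The notation $X,Y,\varphi,L,d,z_0,u_0$ stays in force until the end of Section \ref{sec:end}.
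\end{convention}

\section{Step 1: Finite graphs}

The first lemma is a form of the theorems of Tutte \cite{Tu} and Colin de Verdi\`ere \cite{CdV}. We include a proof based on their arguments.

\begin{lem}\label{lem:tutte}
Let $\Delta\subset\C$ be a smooth disk and $\delta>0$. There is a $\delta$-admissible metric $h$ on $\Delta$ with the following property. Let $T$ be a simplicial triangulation of a disk, with positive weights. Place its boundary vertices at distinct points of $\partial\Delta$, in cyclic order. Then the placement of least energy in $(\Delta,h)$ extends to an embedding of $T$ with geodesic edges.
\end{lem}

\begin{proof}
Let $\psi\colon\Delta\to\overline\D$ be conformal and put $h=\exp\big(t|\psi|^2+t|\psi|^{2N}\big)|dz|$. This metric is $\delta$-admissible for small $t>0$. For large $N$ the normal derivative of the exponent is so large that $\partial\Delta$ is strictly convex. Then any two points lie on a geodesic chord of $\Delta$, and both closed sides of a chord are convex.

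Let $v$ be the minimizer and $P$ the convex geodesic polygon spanned by the boundary vertices. Projecting to $P$ and using uniqueness, we see that $v$ takes values in $P$. At an interior vertex $x$ we have
\begin{equation}\label{eq:balance}
\sum_yc_{xy}\exp_{v(x)}^{-1}v(y)=0.
\end{equation}

Let $l$ be a chord, and let $V^+$ and $V^-$ be the subgraphs spanned by the vertices placed strictly on its two sides. Each component of $V^+$ contains a boundary vertex, since otherwise we could project it to the other closed side without raising the energy. The boundary vertices in $V^+$ are consecutive. Thus $V^+$ is connected or empty, and so is $V^-$.

Suppose that all vertices of some triangle are placed on $l$. Let $A$ be a maximal union of such triangles which is connected through edges, and pick three vertices on $\partial A$. Any of the three which is interior in $T$ has a neighbor off $l$, and hence, by \eqref{eq:balance}, neighbors in both $V^+$ and $V^-$. At most two boundary vertices lie on $l$, so this case occurs. Therefore $V^+$ and $V^-$ both contain boundary vertices, and a boundary vertex on $l$ also has neighbors in both. Now each of the three vertices is joined to each of the disjoint connected sets $V^+$, $V^-$ and $\inte A$. This is impossible, as $K_{3,3}$ is not planar.

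So each triangle of $T$ gives a nondegenerate geodesic triangle $\tau\subset P$. By degree theory these triangles cover $P$. Their angles at an interior vertex add up to at least $2\pi$, because by \eqref{eq:balance} the directions of the edges lie in no open half circle. At the $i$th boundary vertex they add up to at least the angle $\alpha_i$ of $P$. If $T$ has $n_1$ interior and $n_2$ boundary vertices, it has $2n_1+n_2-2$ triangles. With $\kappa<0$ the curvature of $h$, the Gauss--Bonnet formula gives
\[
\sum_\tau\int_\tau|\kappa|\le(2n_1+n_2-2)\pi-2\pi n_1-\sum_i\alpha_i=\int_P|\kappa|.
\]
Hence the triangles have disjoint interiors and all the angle estimates are equalities. The resulting map $T\to P$ is a local homeomorphism, and therefore a homeomorphism.
\end{proof}

\begin{cor}\label{cor:untangle}
Let $H$ be a finite graph embedded in a disk $C\subset\C$ and meeting $\partial C$ only in the vertices $x_1,\dots,x_m$. Let $w$ be a placement of $H$ in a smooth disk $\Delta$ which sends the $x_i$ to distinct points of $\partial\Delta$ in the same cyclic order. For each $\delta>0$ there are a $\delta$-admissible metric $h$ and an orientation preserving homeomorphism $\Phi\colon C\to\Delta$ such that $\Phi(x_i)=w(x_i)$ and each edge $xy$ is mapped to an $h$-geodesic of length at most $d_\Delta(w(x),w(y))+\delta$.
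\end{cor}

\begin{proof}
Add vertices and edges to get a simplicial triangulation of $C$ in which no edge of $H$ is subdivided. Extend $w$ to it, respecting the order on the boundary. Put $\Lambda_{xy}=d_\Delta(w(x),w(y))+\delta$. Take $h$ from Lemma \ref{lem:tutte} so close to $|dz|$ that $d_h(w(x),w(y))<\Lambda_{xy}$ for all edges.

Keeping the boundary vertices fixed and the denominators positive, minimize $\sum_{xy}\big(\Lambda_{xy}^2-d_h(v(x),v(y))^2\big)^{-1}$. By Lemma \ref{lem:harm}, the minimizer has least energy for suitable weights. Lemma \ref{lem:tutte} gives an embedding onto an inscribed polygon. Finally, enlarge the boundary triangles so that they reach $\partial\Delta$.
\end{proof}

\section{Step 2: A harmonic placement}

Fix $\sG$ and $\ez$ as in Proposition \ref{prop:graph}. Adding or subdividing edges only strengthens that proposition, so we may prepare $\sG$ as follows.

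Choose disks $X_1\subset X_2\subset\cdots$ exhausting $X$, each in the interior of the next, with polygonal boundaries in $Q_0$. We require homeomorphisms $\theta_j\colon\partial X_j\to\partial X$ with $\sup|\theta_j(x)-x|\to0$. Polygons approximating the level curves of a Riemann map will do. Add all $\partial X_j$ to $\sG$.

Next, for each vertex $x$, add a segment $[x,x^*)$ to a nearest point $x^*\in\partial X$. Only finitely many of these segments meet a given compact subset of $X$. Each new vertex lies on one of them, and so has such a segment of its own.

Finally, triangulate each Whitney square without new vertices. If $\infty\in X$, triangulate $Q_\infty$ by joining the vertices on its boundary to $\infty$. Now $X$ is triangulated and each $X_j$ is a finite subcomplex. For an edge $e=xy$ in $Q_0$ put
\[
\Lambda_e=d(u_0(x),u_0(y))+\tfrac\ez2\,\ell(e)\le(L+1)\ell(e),
\]
and put $\Lambda_e=1$ for the edges at $\infty$.

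\begin{lem}\label{lem:u}
There are positive weights and a placement $u$ in $(\overline Y,d)$, harmonic at every vertex, such that $\lambda_e:=d(u(x),u(y))<\Lambda_e$ for each edge $e=xy$ and
\begin{equation}\label{eq:tether}
d(u(x),u_0(x))\le(2L+1)\dist(x,\partial X)\quad\text{for each vertex }x\ne\infty.
\end{equation}
\end{lem}

\begin{proof}
Consider the placements $v$ such that $d(v(x),v(y))\le\Lambda_{xy}$ for all edges and $d(v(x),u_0(x))\to0$ as $x\to\partial X$. Summing along $[x,x^*)$ gives $d(v(x),\varphi(x^*))\le(L+1)|x-x^*|$. So all these placements satisfy \eqref{eq:tether}, and they form a compact set under pointwise convergence.

Choose $a_e>0$ so that the sum $\sum a_{xy}\big(\Lambda_{xy}^2-d(v(x),v(y))^2\big)^{-1}$ is finite for $v=u_0$. The sum is lower semicontinuous, so it has a minimizer $u$. Now use Lemma \ref{lem:harm}(2).
\end{proof}

\begin{defn}
An embedding $g\colon X_j\to Y$ is \emph{$\delta$-short} if
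\[
\ell(g(e))\le\lambda_e+\delta\quad\text{and}\quad d(g(x),u(x))\le\delta
\]
for all edges $e$ and vertices $x$ of $X_j$. It is \emph{$\delta$-taut} if, in addition, all edges are mapped to geodesics of one $\delta$-admissible metric defined on a neighborhood of $g(X_j)$.
\end{defn}

\begin{lem}\label{lem:exist}
For all $j$ and $\delta>0$ there is a $\delta$-taut embedding of $X_j$.
\end{lem}

\begin{proof}
Let $k>j$ be large. The points $\varphi(\theta_k(x))$, where $x$ runs over the vertices of $\partial X_k$, are distinct and in cyclic order. Move them slightly along $\partial Y$ to points $\zeta_x$ which are ends of open segments lying in $Y$. By \eqref{eq:tether} we may assume that $d(\zeta_x,u(x))<\delta/3$. Let $v$ be the harmonic placement of $X_k$ in $(\overline Y,d)$ with boundary values $\zeta_x$, for the weights of Lemma \ref{lem:u}. By Lemma \ref{lem:harm}(1), $d(v,u)<\delta/3$.

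Let $\Delta_n$ be smooth disks exhausting $Y$, bounded by level curves of a Riemann map. Place a boundary vertex $x$ at the first point of $\partial\Delta_n$ on the segment leading to $\zeta_x$. For large $n$ these points are in cyclic order. Lemma \ref{lem:tutte} gives $\frac1n$-admissible metrics $h_n$ and embedded minimizers $v_n$.

Moving the interior vertices of $v$ slightly into $Y$ and using Corollary \ref{cor:closure}, we see that the upper limit of the energies of $v_n$ is at most the energy of $v$. Since $d\le d_{h_n}$, every limit of the $v_n$ is a minimizer and so equals $v$. It also follows that the $h_n$-length of each edge $xy$ tends to $d(v(x),v(y))$. For large $n$, the restriction of the embedding to $X_j$ is $\delta$-taut.
\end{proof}

\section{Step 3: Finitely many models}

In this section we identify two embeddings of a subcomplex if they map each simplex onto the same set.

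\begin{prop}\label{prop:models}
For every $j$ there is $k=k(j)>j$ with the following property. For every $\delta>0$ there are $\delta'>0$ and a finite set $\sM$ of $\delta$-taut embeddings of $X_j$ such that each $\delta'$-taut embedding of $X_k$ agrees on $\partial X_k$ with a $\delta$-short embedding $g'$ of $X_k$ satisfying $g'|_{X_j}\in\sM$.
\end{prop}

\subsection{The choice of $k$}
Call an edge \emph{null} if $\lambda_e=0$. Since $u$ is not constant, each vertex $x$ of $X_j$ is joined by a path of null edges, possibly trivial, to a vertex $x'$ which has a non-null edge. Fix $\mu>0$ such that $4\mu<\dist(z_0,\partial Y)$ and $4\mu<|u(x')-u(y)|$ for all non-null edges $x'y$ at these vertices. Fix $0<\eta<\mu/4$ such that any two points of $\partial Y$ at distance at most $3\eta$ bound an arc of $\partial Y$ of diameter less than $\mu$.

Take $k$ so large that the null paths and all edges at the vertices $x'$ lie in $\inte X_k$. By \eqref{eq:tether} we can also arrange that $|g-\varphi\circ\theta_k|<\eta$ on $\partial X_k$ whenever $g$ is $\delta'$-taut and $\delta'$ is small enough. Then $g(X_k)\supset B(z_0,3\mu)$. Moreover, a crosscut of $g(X_k)$ of length less than $\eta$ separates from $z_0$ a relatively open piece of diameter less than $2\mu$. We call this piece its \emph{cap}.

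\subsection{Convex disks}
Let $g_n$ be $\delta_n$-taut embeddings of $X_k$, where $\delta_n\to0$. We pass to subsequences freely, and $n$ is always large. Put $D_n=\inte g_n(X_k)$. We may assume that $D_n\to D\ni z_0$.

Let $h_n$ be the admissible metric belonging to $g_n$, and let $d_n$ be the length metric which it induces on $\overline{D_n}$. The space $(\overline{D_n},d_n)$ is locally CAT(0) and simply connected, hence CAT(0). The images of the edges are shortest paths in it. By Lemma \ref{lem:kernel} and Corollary \ref{cor:closure},
\begin{equation}\label{eq:dn}
d\le d_n,\qquad d_n(a,b)\to d_D(a,b)\quad\text{for }a,b\in D.
\end{equation}
Fix $0<\rho<\eta$. The constants in $O(\rho)$ depend only on the number of edges of $X_k$.

\begin{lem}\label{lem:wolff}
For each finite $F\subset D$ there is a compact $E\subset D$ such that, for large $n$, every point of $\overline{D_n}\setminus E$ lies in the cap of a crosscut which has length less than $\rho$, meets $E$, and has no point of $F$ in its cap.
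\end{lem}

\begin{proof}
Let $\psi_n\colon\overline\D\to\overline{D_n}$ be the normalized Riemann maps. Let $t>0$ be small, and let $E\subset D$ be a compact set containing $\psi_n((1-t)\overline\D)$ for all large $n$. Suppose that $1-t<|\zeta|\le1$. By the length-area estimate \cite[Proposition 2.2]{P}, some arc $\D\cap\partial B(\zeta/|\zeta|,s)$ with $2t<s<\sqrt{2t}$ has an image of length at most $C(\log\frac1{2t})^{-1/2}$, with $C$ independent of $n$. For small $t$ this image is the required crosscut for the point $\psi_n(\zeta)$.
\end{proof}

The next lemma shows that $X_j$ does not enter the parts of $D_n$ which are pinched off in the limit.

\begin{lem}\label{lem:near}
There is a finite set $F\subset D$ such that, for large $n$, $d_n(g_n(x),F)\le10\rho$ for all vertices $x$ of $X_j$.
\end{lem}

\begin{proof}
Let $E$ be the set given by Lemma \ref{lem:wolff} for $\{z_0\}$. Since $d_n(g_n(x),g_n(x'))\to0$, it suffices to show that $d_n(g_n(x'),E)<8\rho$ for large $n$. Then a fine net in $E$ serves as $F$.

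Suppose that this fails for infinitely many $n$. Then $g_n(x')$ lies in the cap of a crosscut $\sigma_n$ of $h_n$-length at most $2\rho$ which contains a point $z_n\in E$, and $s_n=d_n(g_n(x'),z_n)\ge8\rho$. The image of a non-null edge $e=x'y$ has diameter greater than $3\mu$, so it meets $\sigma_n$. Therefore
\[
d_n(z_n,g_n(y))\le\lambda_e-s_n+4\rho+o(1)\le\lambda_e-s_n/2+o(1).
\]

Fix a small $t>0$ and move from $g_n(x')$ the distance $t$ along the geodesic towards $z_n$. Let $z\in\overline Y$ be a limit of the points so obtained. By convexity and \eqref{eq:dn}, $d(z,u(y))\le\lambda_e-t/2$ for the non-null edges $e=x'y$, while $d(z,u(y))\le t$ for the null ones. For small $t$ this contradicts the harmonicity of $u$ at $x'$.
\end{proof}

\begin{lem}\label{lem:convex}
Along a subsequence there are disks $C_n\subset\overline{D_n}$, a smooth disk $\Delta$, and a finite set $F'\subset\inte\Delta$ such that:
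\begin{enumerate}
\item $\Delta\cup g_n(X_j)\subset\inte C_n$;
\item for each edge $e\not\subset\partial X_k$, the set $g_n(e)\cap C_n$ is empty or is an arc which meets $\partial C_n$ at most at its ends;
\item $d_n(\cdot,F')=O(\rho)$ on $C_n$, along paths in $C_n$, and $d_\Delta(\cdot,F')=O(\rho)$ on $\partial\Delta$;
\item $d_\Delta\le d_n+2\rho$ on $F'\times F'$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $F\ni z_0$ as in Lemma \ref{lem:near}, and then $E$ as in Lemma \ref{lem:wolff}. Let $A_n$ be the closed $d_n$-convex hull of $F$.

We claim that $A_n$ lies within $d_n$-distance $2\rho$ of $E$. Let $a\in A_n\setminus E$, let $\sigma$ be the crosscut provided for $a$, and let $B$ be the closed $d_n$-ball of radius $2\rho$ about a point of $\sigma\cap E$. As $B$ is convex and contains $\sigma$, the union of $B$ and the complement of the cap is convex. This union contains $F$, and hence $a$. So $a\in B$, as claimed.

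From a fine net in $E$ keep the points within distance $3\rho$ of $A_n$, and add $F$. Along a subsequence this gives a fixed finite set $F'$ whose $d_n$-Hausdorff distance from $A_n$ is at most $3\rho$. Join $z_0$ to each point of $F'$ by an almost shortest path in $D$, and let $Z$ be the union of these paths. By \eqref{eq:dn} the paths can be chosen to stay within $\rho$ of the $d_n$-geodesics for large $n$. Then $Z$ lies within $4\rho$ of $A_n$.

Let $C_n=\{d_n(\cdot,A_n)\le s\}$. Here $s\in(10\rho,11\rho)$ differs from the minimum of the convex function $d_n(\cdot,A_n)$ on the image of each simplex. Then $C_n$ is a compact surface with boundary. It is convex, and hence a disk. Property (2) follows from the choice of $s$, and $g_n(X_j)\subset\inte C_n$ by Lemma \ref{lem:near} and convexity. Every point of $C_n$ is within $14\rho$ of $F'$.

The disks $C_n$ contain a fixed neighborhood of $Z$, so we may assume that $\inte C_n\to G$, where $G\supset Z$. Since $C_n$ is convex, $d_n\to d_G$ on $G\times G$, as in \eqref{eq:dn}. In particular $d_G(\cdot,F')\le14\rho$ on $G$.

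Join each pair $a,b\in F'$ by a polygonal path in $G$ of length less than $d_G(a,b)+\rho$. Mark finitely many points on these paths, at most $\rho$ apart along each path, and join each marked point to $F'$ by a polygonal path in $G$ of length less than $15\rho$. Take the union of all these paths and fill in its holes, which lie in $G$. A thin smooth neighborhood $\Delta\subset G$ of this set has the remaining properties.
\end{proof}

\subsection{Proof of Proposition \ref{prop:models}}
We keep the sequence $g_n$ and redraw it inside $C_n$. Let $H_n$ be the graph formed by the arcs in Lemma \ref{lem:convex}(2), and let $x_1,\dots,x_m$ be its vertices on $\partial C_n$. The size of $H_n$ is bounded in terms of $X_k$.

By Lemma \ref{lem:convex}(3) and Corollary \ref{cor:closure}, each $x_i$ is joined to $\partial\Delta$ by a piecewise smooth arc of length $O(\rho)$ through $\inte C_n\setminus\Delta$. These arcs can be made disjoint. Indeed, let each arc follow an earlier one from the point where it first meets one, and then separate the arcs in a thin neighborhood of the resulting forest. As $m$ is bounded, the lengths remain $O(\rho)$. We call these arcs \emph{legs}. By sliding their ends $b_i\in\partial\Delta$ less than $\rho$, we put them in a finite set independent of $n$.

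Define a placement $w$ of $H_n$ in $\Delta$ by setting $w(x_i)=b_i$ and sending every other vertex to a $d_n$-nearest point of $F'$. For each vertex $x$ there is $z\in F'$ with $d_n(x,z)=O(\rho)$ and $d_\Delta(w(x),z)=O(\rho)$. Hence Lemma \ref{lem:convex}(4) gives
\[
d_\Delta(w(x),w(y))\le d_n(x,y)+O(\rho).
\]
Apply Corollary \ref{cor:untangle} with error $\rho$. Then prolong the edges ending at $b_i$ to $x_i$ by arcs which run close to the $i$th leg and meet only at $x_i$. The new graph is the image of $H_n$ under a homeomorphism of $C_n$ fixing $\partial C_n$. We obtain an embedding $g_n'\colon X_k\to Y$ such that
\begin{equation}\label{eq:new}
g_n'=g_n\text{ on }\partial X_k,\qquad\ell(g_n'(e))\le\lambda_e+O(\rho)\text{ for all edges }e.
\end{equation}
It maps the edges of $X_j$ to geodesics of a $\rho$-admissible metric.

By Lemma \ref{lem:harm}(1), $u$ is the only placement of $X_k$ which has the boundary values of $u$ and edge lengths at most $\lambda_e$. So by compactness we can fix $\rho$, depending on $k$ and $\delta$ but not on the sequence, such that \eqref{eq:new} forces $g_n'$ to be $\delta$-short for large $n$. We also take $\rho\le\delta$, so that $g_n'|_{X_j}$ is $\delta$-taut.

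The input of Corollary \ref{cor:untangle} consists of $\Delta$, the placement $w$, and the oriented topological type of $(C_n,H_n)$, labelled by the simplices of $X_k$. Along a subsequence this input is independent of $n$. Moreover, the above choices allow small perturbations. We may thus take $F'$ with rational coordinates, $\partial\Delta$ parametrized by a trigonometric polynomial with rational coefficients, and the $b_i$ at rational parameters. There are then only countably many inputs, and we fix one output for each.

We have found a countable list $m_1,m_2,\dots$ of $\delta$-taut embeddings of $X_j$ with this property: for every sequence $g_n$ as above, there is one $m_i$ such that infinitely many $g_n$ have a $\delta$-short modification $g_n'$, equal to $g_n$ on $\partial X_k$ and to $m_i$ on $X_j$. If the proposition failed, there would be $\frac1n$-taut embeddings $g_n$ for which none of $m_1,\dots,m_n$ can be reached in this way. This is a contradiction. \qed

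\subsection{Proof of Proposition \ref{prop:graph}}
Put $j_1=1$ and $j_{i+1}=k(j_i)$. Choose numbers $\delta_i\to0$ inductively. We require that $\delta_i\le\ez\ell(e)/2$ for all edges of $X_{j_{i+1}}$, and that $\delta_{i+1}$ is at most the number $\delta'$ which Proposition \ref{prop:models} assigns to $j_i$ and $\delta_i$. Let $\sM_i$ be the corresponding finite set. It is nonempty by Lemma \ref{lem:exist}.

Each member of $\sM_{i+1}$ has a $\delta_i$-short modification with the same boundary values whose restriction to $X_{j_i}$ lies in $\sM_i$. By K\"onig's lemma there is an infinite chain $m_i\in\sM_i$ in which $m_i$ is the restriction of such a modification $g_i'$ of $m_{i+1}$. Match the parametrizations of the edges, and put $g=m_1$ on $X_{j_1}$ and $g=g_i'$ on $X_{j_{i+1}}\setminus X_{j_i}$. This is an embedding of $X$ into $Y$ with
\[
\ell(g(e))\le\lambda_e+\ez\ell(e)/2\le\ell(u_0|_e)+\ez\ell(e).
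\]

Near $\partial X$ the images of the triangles have short boundaries, and hence small diameters. At the vertices, $d(g(x),u_0(x))\to0$ as $x\to\partial X$ by \eqref{eq:tether}. So $\varphi$ extends $g$ to an embedding of $\overline X$, whose image must be $\overline Y$. \qed

\section{Step 4: A Lipschitz homeomorphism}

We first pass the hypothesis of Theorem \ref{thm:ext} on to the Whitney squares.

\begin{lem}\label{lem:skeleton}
For every $L'>L$ there is a homeomorphism $g\colon\overline X\to\overline Y$ extending $\varphi$ such that, for each $Q\in\sW(X)$,
\[
d_{g(Q)}(g(a),g(b))\le L'|a-b|\quad\text{for all }a,b\in\partial Q.
\]
If $\infty\in X$, we can arrange the same estimate for $Q_\infty$ with any prescribed positive constant in place of $L'$.
\end{lem}

\begin{proof}
Let $\ez$ be small. At each corner $c$ of a Whitney square take a slowing map \eqref{eq:slow} of radius $r_c$. Choose the radii so small that the balls $B(c,2Mr_c)$ are disjoint and meet only the sides through $c$. Together these maps form a homeomorphism $S$ of $\overline X$ which preserves every tile.

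For $Q\in\sW(X)$ let $r$ be the least of the radii at its four corners. Mark finitely many points on $\partial Q$, including the corners, at most $\ez r$ apart, and draw all segments between them. Let $\sG$ be the graph formed by these segments for all $Q$. Let $g_0$ be given by Proposition \ref{prop:graph}, reparametrized to have constant speed on each edge, and put $g=g_0\circ S$.

Let $a,b\in\partial Q$ and write $\Theta=d_{g(Q)}(g(a),g(b))$. If $a$ and $b$ lie on one side, then $\Theta\le(L+\ez)(1+\ez)|a-b|$. If $|a-b|\ge r$, we travel through marked points next to $S(a)$ and $S(b)$, and get
\[
\Theta\le(L+\ez)\big(|S(a)-S(b)|+4\ez r\big)\le(L+\ez)(1+5\ez)|a-b|.
\]
In the remaining case $a$ and $b$ lie on adjacent sides, within distance $r$ of the common corner. Travelling through that corner gives $\Theta\le\sqrt2\,\ez(L+\ez)|a-b|$.

On $\partial Q_\infty$ the map $u_0$ is constant. So $g$ has speed at most $2\ez$ there, and the estimate holds with the constant $4\ez$.
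\end{proof}

\begin{prop}\label{prop:lip}
For every $L'>L$, the map $\varphi$ extends to a homeomorphism $g\colon\overline X\to\overline Y$ which is $L'$-Lipschitz on $\overline X\cap\C$. If $\infty\in X$, then $g$ is also $L'$-Lipschitz near $\infty$ in the coordinate $R^2/z$.
\end{prop}

\begin{proof}
Suppose first that $X$ is bounded, and fix $L<L_1<L_2<\dots<L'$. Let $g_1$ be given by Lemma \ref{lem:skeleton} with the constant $L_1$, and let $\sW_1=\sW(X)$. Given $g_k$ and $\sW_k$, apply the lemma to $g_k\colon\partial Q\to\partial g_k(Q)$ with the constant $L_{k+1}$, for each $Q\in\sW_k$. Replace $g_k$ in $Q$ by the result. This defines a homeomorphism $g_{k+1}$, and we put $\sW_{k+1}=\bigcup_{Q\in\sW_k}\sW(\inte Q)$.

For $Q\in\sW_k$ and $m\ge k$ we have $g_m(Q)=g_k(Q)$, and this set has diameter at most $L'\diam Q$. So the maps $g_k$ converge uniformly to a map $g$ onto $\overline Y$.

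Off the interiors of the squares of $\sW_k$ we have $g=g_k$. The interior of $Q\in\sW_k$ is a union of squares $Q'\in\sW_{k+1}$, and $g(Q')\subset g_{k+1}(Q')\subset g_k(\inte Q)$. Hence two distinct points with the same image lie in one square of $\sW_k$ for every $k$, which is impossible. Thus $g$ is a homeomorphism.

Let $v_k$ be obtained from $g_k$ by replacing it in each $Q\in\sW_k$ with an $L'$-Lipschitz map into $g_k(Q)$ having the same boundary values \cite{LS}. Then $v_k$ is continuous and $v_k\to g$ uniformly. In the interior of a square of $\sW_{k-1}$, the map $v_k$ is locally $L'$-Lipschitz, so it is $L'$-Lipschitz on that square. Going back through the generations, we find that $v_k$ is $L'$-Lipschitz on each square of $\sW_1$. The same then holds for $g$, and Lemma \ref{lem:glue} applies.

If $\infty\in X$, we treat the squares of $\sW(X)$ in the same way. It remains to define $g$ in $Q_\infty$. Let $\|\cdot\|$ be the maximum norm. The homeomorphism $\iota(z)=R^2z/\|z\|^2$ from $Q_\infty$ to $Q_0$ fixes the boundary. It is Lipschitz with an absolute constant both in $z$ and in $w=R^2/z$, since $\iota=\overline w|w|^2/\|w\|^2$. By the last assertion of Lemma \ref{lem:skeleton} and the bounded case, we may assume that $g_1|_{\partial Q_0}$ extends to a homeomorphism $Q_0\to g_1(Q_\infty)$ with as small a Lipschitz constant as we wish. Precompose this extension with $\iota$.
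\end{proof}

\section{Proof of Theorem \ref{thm:ext}}\label{sec:end}

The inverse of the map in Proposition \ref{prop:lip} need not be a Sobolev map. To improve it, we solve a Dirichlet problem on the preimages of convex cells. This device is borrowed from the $p$-harmonic replacements of Iwaniec, Kovalev and Onninen \cite{IKO}. We use the maximal surface system, because it keeps the Lipschitz bound.

\subsection{Maximal graphs}
Li \cite[Theorem 1.1]{Li} proved the following. Let $U\subset\R^2$ be a bounded smooth domain, not necessarily convex, and let $\gamma\colon\partial U\to\R^2$ be smooth with Lipschitz constant less than $1$. Then $\gamma$ has a smooth extension $v$ to $\overline U$ with $|Dv|<1$ whose graph is maximal. The last condition means that the coordinates of $x$ and of $v(x)$ are harmonic for the Riemannian metric $|dx|^2-|dv|^2$.

We also use the Rad\'o--Kneser--Choquet theorem \cite[Chapter 3]{D}. If a continuous map of $\partial\D$ runs once, weakly monotonically, around the boundary of a bounded convex domain, then its harmonic extension is a diffeomorphism of $\D$ onto that domain.

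\begin{lem}\label{lem:max}
Let $U$ be a bounded Jordan domain, $T$ a convex disk, and $\gamma\colon\partial U\to\partial T$ a $\Lambda$-Lipschitz homeomorphism. For each $\Lambda'>\Lambda$, the map $\gamma$ extends to a $\Lambda'$-Lipschitz homeomorphism $v\colon\overline U\to T$ which is a diffeomorphism in $U$. If both boundaries are smooth and $\gamma$ is a diffeomorphism, then $v$ can be taken to be a diffeomorphism up to the boundary.
\end{lem}

\begin{proof}
Scale so that $\Lambda'=1$. In the smooth case let $v$ be Li's solution, which is $1$-Lipschitz by Lemma \ref{lem:glue}. Let $F\colon\overline\D\to\overline U$ be a diffeomorphism which is conformal for $|dx|^2-|dv|^2$. Then $F$ and $H=v\circ F$ are harmonic, so $H$ is a diffeomorphism of $\D$ onto $\inte T$. On $\partial\D$ the tangential derivative of $H$ is a nonzero tangent vector of $\partial T$. By Hopf's lemma and the convexity of $T$, the radial derivative is transversal to $\partial T$. This settles the smooth case.

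In general, extend $\gamma$ to a $\Lambda$-Lipschitz map of $\C$ and mollify it to get smooth $\Lambda$-Lipschitz maps $\gamma_n\to\gamma$. Let $\chi\colon\D\to U$ be conformal and put $U_n=\chi(r_n\D)$, where $r_n\uparrow1$. Define $v_n,F_n,H_n$ as above from $\gamma_n|_{\partial U_n}$, with $F_n(\zeta)=\chi(r_n\zeta)$ for $\zeta^3=1$.

The area of $U_n$ for $|dx|^2-|dv_n|^2$ is at most $|U|$. Thus conformality, and the Dirichlet principle with the competitor $\gamma_n\circ F_n$, give
\[
\int_\D|\nabla F_n|^2-\int_\D|\nabla H_n|^2\le2|U|,\qquad\int_\D|\nabla H_n|^2\le\Lambda^2\int_\D|\nabla F_n|^2.
\]
So the Dirichlet integrals of the $F_n$ are bounded. By the Courant--Lebesgue lemma their boundary values are equicontinuous. Along a subsequence, $F_n\to F$ and $H_n\to H$ uniformly on $\overline\D$, and $v_n$ tends to a $1$-Lipschitz extension $v$ of $\gamma$, with $H=v\circ F$.

The map $F|_{\partial\D}$ runs once, weakly monotonically, around $\partial U$. Hence $H$ is a diffeomorphism of $\D$ onto $\inte T$. Since $H=v\circ F$ and $v$ is Lipschitz, $F$ is an injective immersion in $\D$. As $F(\overline\D)=\overline U$, it follows that $F(\D)=U$. So $v=H\circ F^{-1}$ is a diffeomorphism of $U$ onto $\inte T$.
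\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}
Fix $L<K_1<K_2<K_3<K$, and let $g$ be given by Proposition \ref{prop:lip} with the constant $K_1$. If $\infty\in X$, translate $Y$ so that $g(\infty)=0$. Let $\sB$ be a dyadic Whitney decomposition of $Y$. Let $\sA$ be one formed in the dyadic grid translated by $(1+i)/3$. No corner of $\sB$ lies on a side of $\sA$, and the sides of the two decompositions cross in a set which is discrete in $Y$.

\emph{First replacement.}
For each $T\in\sA$, replace $g$ on $g^{-1}(T)$ using Lemma \ref{lem:max}. If $\infty\in X$, we first subdivide the square containing $0$ until it is small, and treat it in the coordinate $R^2/z$. The derivative of this coordinate has modulus at most $1$ on $Q_\infty$. By Lemma \ref{lem:glue} the new homeomorphism is $K_2$-Lipschitz. Its inverse $f$ is a local diffeomorphism off the sides of $\sA$.

Round off the corners of each square of $\sB$, within neighborhoods which miss the sides of $\sA$. This gives smooth convex disks $T'$ with disjoint interiors. If $\infty\in X$, none of them contains $0$, which is a corner of every dyadic square containing it. Put $N=\overline Y\setminus\bigcup\inte T'$. On $N\cap Y$ the map $f$ is smooth and nonsingular except at the crossing points. With $\Lambda=K_2$ we have
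\begin{equation}\label{eq:expand}
|s-t|\le\Lambda|f(s)-f(t)|\quad\text{for }s,t\in N\setminus f^{-1}(\infty).
\end{equation}

\emph{Smoothing at a crossing point.}
Take a small ball $B$ about a crossing point such that $I=B\cap N$ is a diameter of $B$. We make $f|_I$ smooth, with an arbitrarily small increase of $\Lambda$. In suitable coordinates, $I$ is a real interval centered at the crossing point $0$, and $f(0)=0$.

Let $S$ be a slowing map with center $0$ and radius $r$, where $\overline{B(0,Mr)}\subset f(B)$. Let $t_-<0<t_+$ be the extreme points of $I$ at which $|f|=\ez r$. On $N\setminus(t_-,t_+)$ replace $f$ by $S^{-1}\circ f$. The new map sends $t_\pm$ to points $a_\pm\in\partial B(0,r)$, and the other points of this set outside $\overline{B(0,r)}$. Also $t_+-t_-\le\ez\Lambda|a_+-a_-|$. On $[t_-,t_+]$ let $f$ run at constant speed along the two radii from $a_-$ through $0$ to $a_+$.

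If the radii meet at the angle $\vartheta$, then $f^{-1}$ has speed at most $\ez\Lambda\sin(\vartheta/2)$ on each. So $f^{-1}$ is $\ez\Lambda$-Lipschitz on their union. Outside $B(0,r)$ it is $(1+\ez)\Lambda$-Lipschitz. If $a\in[0,a_\pm]$ and $b\in f(N)\setminus B(0,r)$, then $|a-a_\pm|\le|a-b|$, and hence
\[
|f^{-1}(a)-f^{-1}(b)|\le\ez\Lambda|a-a_\pm|+\Lambda|S(a_\pm)-S(b)|\le(1+3\ez)\Lambda|a-b|.
\]
Thus \eqref{eq:expand} holds with $\Lambda'=(1+3\ez)\Lambda$, and $f|_I$ is smooth apart from three corners.

At a corner, \eqref{eq:expand} shows that all convex combinations of the two one-sided derivatives have modulus at least $1/\Lambda'$. Mollify $f$ near the corner, using a cutoff function. In a small fixed neighborhood of the corner the derivative stays close to these convex combinations, and hence so do the difference quotients. For the other pairs of points we use the uniform convergence of the mollifications. So \eqref{eq:expand} survives with an arbitrarily small loss. The new arc $f(I)$ is still a crosscut of the Jordan domain $f(B)$. By the Schoenflies theorem, the new $f|_N$ extends to a homeomorphism $\overline Y\to\overline X$ which is unchanged outside $B$.

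\emph{Second replacement.}
Treat all crossing points in this way, using disjoint balls and summable losses, so that \eqref{eq:expand} holds with $\Lambda=K_3$. Now $f$ is a smooth embedding on each $\partial T'$. Replace $f^{-1}$ on each $f(T')$ using the smooth case of Lemma \ref{lem:max}, and call the resulting homeomorphism $g$. By Lemma \ref{lem:glue}, $g$ is $K$-Lipschitz. If $\infty\in X$, it is a diffeomorphism near $\infty$. Its inverse is Lipschitz on each $T'$ and locally Lipschitz on $N\cap Y$, and hence locally Lipschitz in $Y$.

Finally, $g$ maps segments in $X$ to paths in $Y$, so it is locally $K$-Lipschitz as a map into $(\overline Y,d)$. Since $g=\varphi$ on $\partial X$, one more application of Lemma \ref{lem:glue} gives the required estimate. \qed

\section{Proofs of Theorem \ref{thm:sharp}, Theorem \ref{thm:range}, and Corollary \ref{cor:pi}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
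By the Arzel\`a--Ascoli theorem, any $a,b\in\Gamma$ are joined in $\tO\cup\Gamma$ by a path of length at most $L|a-b|$. Let $g$ be given by Theorem \ref{thm:ext} for $X=\Omega$, $Y=\tO$ and $\varphi=\mathrm{id}$. Put $f=g$ on $\overline\Omega$ and $f=g^{-1}$ on $\tO$. This involution is locally bilipschitz off $\Gamma$ and satisfies \eqref{eq:lip}.

For an invertible $2\times2$ matrix $A$ we have
\begin{equation}\label{eq:matrix}
|A^{-1}|=|A|/|\det A|,
\end{equation}
which gives \eqref{eq:one}. The map $g$ is also Lipschitz in the chordal metric, so $|Df|\le K'|J_f|$ in that metric for some $K'$. As the sphere has finite area, $|Df|$ is integrable over $\tO$ in that metric. Thus $f$ is a $1$-reflection.

Conversely, let $K\ge1$ and suppose that one of the two estimates holds for some reflection $f$ as in the statement. We claim that there is a homeomorphism $g\colon\overline\Omega\to\tO\cup\Gamma$ which fixes $\Gamma$ pointwise and is locally $K$-Lipschitz in $\Omega\cap\C$. For \eqref{eq:lip} this is clear. For \eqref{eq:one} take $g=f^{-1}$. A planar $W^{1,1}_{\rm loc}$ homeomorphism whose derivative vanishes almost everywhere on the zero set of its Jacobian has an inverse with the same two properties \cite[Theorem 1.2]{HK}. So $g\in W^{1,1}_{\rm loc}$, and $Dg=0$ almost everywhere on $\{J_g=0\}$. Almost everywhere on $\{J_g\ne0\}$, the area formula, \eqref{eq:one} and \eqref{eq:matrix} give $|Dg|\le K$. This proves the claim.

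Extend $g$ by the identity on $\tO$. By Lemma \ref{lem:glue} we get a $K$-Lipschitz retraction of $\C$ onto $\tO\cup\Gamma$. Applying it to segments and using Corollary \ref{cor:closure}, we obtain $L\le K$.

For the last assertion take $\tO=(-1,1)^2\setminus[0,1]^2$, for which $L=\sqrt2$. If $K=\sqrt2$ were possible, then $g$ would map the open segment from $1$ to $i$ onto a path in $\tO$ of length at most $2$. But such a path meets the ray $\{-t(1+i):t>0\}$, and so is longer than $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
For $1<p<2$ this is \cite[Theorem 1.2]{KPZ}. Let $p=1$, and rotate the sphere so that $\infty\in\Omega$. The chordal and Euclidean metrics are then comparable on $\tO$. Theorem \ref{thm:sharp} and its proof show that (2) implies (1) and (3).

If (1) or (3) holds, the argument above gives a homeomorphism $g\colon\overline\Omega\to\tO\cup\Gamma$ fixing $\Gamma$ which is locally Lipschitz in $\Omega$ for the chordal metric, with a uniform constant. Since $\tO$ is bounded, the same is true for the Euclidean metric. As before, $g$ yields a Lipschitz retraction, and (2) follows.
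\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pi}]
Let $Y$ be the domain bounded by the image of the embedding $\varphi$. The shorter arc of $\partial\D$ between $a$ and $b$ shows that $d_{\overline Y}(\varphi(a),\varphi(b))\le\frac\pi2L|a-b|$. So Theorem \ref{thm:ext} applies.

For sharpness, let $\beta\colon[0,\pi]\to\C$ be a simple polygonal arc of unit speed and diameter less than $\ez$. Let $Y$ be a very thin neighborhood of it. Let $\varphi(e^{\pm it})$ follow $\beta(t)$ along the two sides of $Y$, with speed at most $1+\ez$. Since $\diam Y<2\ez$, the Lipschitz constant of $\varphi$ is $1+O(\ez)$. If $Y$ is thin enough, then $d_{\overline Y}(\varphi(1),\varphi(-1))\ge\pi-\ez$. An embedding of $\overline\D$ which extends $\varphi$ maps $[-1,1]$ into $\overline Y$, so its Lipschitz constant is at least $(\pi-\ez)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} L. V. Ahlfors, \emph{Quasiconformal reflections}, Acta Math. 109 (1963), 291--301.

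\bibitem{B} R. L. Bishop, \emph{The intrinsic geometry of a Jordan domain}, Int. Electron. J. Geom. 1 (2008); arXiv:math/0512622.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Comment rendre g\'eod\'esique une triangulation d'une surface?}, Enseign. Math. 37 (1991), 201--212.

\bibitem{DP} S. Daneri and A. Pratelli, \emph{A planar bi-Lipschitz extension theorem}, Adv. Calc. Var. 8 (2015); arXiv:1110.6124.

\bibitem{D} P. Duren, \emph{Harmonic mappings in the plane}, Cambridge University Press, 2004.

\bibitem{HK} S. Hencl and P. Koskela, \emph{Regularity of the inverse of a planar Sobolev homeomorphism}, Arch. Ration. Mech. Anal. 180 (2006), 75--95.

\bibitem{IKO} T. Iwaniec, L. V. Kovalev and J. Onninen, \emph{Diffeomorphic approximation of Sobolev homeomorphisms}, Arch. Ration. Mech. Anal. 201 (2011), 1047--1067.

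\bibitem{KLZZ} P. Koskela, C. Li, X. Zhou and Y. Zhu, \emph{Homeomorphic Sobolev extensions to Jordan domains and the inner distance}, arXiv:2611.24317.

\bibitem{KPZ} P. Koskela, P. Pankka and Y. R.-Y. Zhang, \emph{Ahlfors reflection theorem for $p$-morphisms}, arXiv:1912.09200.

\bibitem{K} L. V. Kovalev, \emph{Optimal extension of Lipschitz embeddings in the plane}, Bull. Lond. Math. Soc. 51 (2019); arXiv:1808.04830.

\bibitem{LS} U. Lang and V. Schroeder, \emph{Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. 7 (1997), 535--560.

\bibitem{Li} Y. Li, \emph{Dirichlet problem for maximal graphs of higher codimension}, arXiv:1807.11795.

\bibitem{P} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{S} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338, Amer. Math. Soc., 2003, 357--390.

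\bibitem{T} P. Tukia, \emph{The planar Sch\"onflies theorem for Lipschitz maps}, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980), 49--72.

\bibitem{Tu} W. T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. 13 (1963), 743--767.

\end{thebibliography}

\end{document}
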